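# The optimal gradient estimate for entire solutions of the Ginzburg–Landau system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smyrnelis proved that entire solutions $u:\mathbb R^n\to\mathbb R^m$ of $\Delta u=(|u|^2-1)u$ satisfy $|\nabla u|^2\le 1-|u|^2$. For every $n$ we determine the smallest function $\Phi_n$ such that $|\nabla u|^2\le\Phi_n(|u|^2)$ holds for all $m$ and all entire solutions. For $n\ge2$ we classify the cases of equality. We also determine the largest possible value of $\|\nabla u\|_\infty$ for every pair $(n,m)$.

## 1. Introduction

An *entire solution* is a map $u\in C^2(\mathbb R^n;\mathbb R^m)$ satisfying
$$\Delta u=(|u|^2-1)u. \tag{GL}$$
Every entire solution satisfies $|u|\le1$ (see [4]). By elliptic regularity it is smooth, with universal bounds on all derivatives.

### Known results

For $m=1$, Modica's estimate [8] gives the optimal bound $|\nabla u|^2\le\frac12(1-|u|^2)^2$. Equality at one point forces $u$ to be one-dimensional [3]. For $m\ge2$ Modica's estimate fails. Smyrnelis [9, Theorem 3.3], following a suggestion of Farina, proved that nonconstant entire solutions satisfy
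$$|\nabla u|^2<1-|u|^2. \tag{1.1}$$
This is sharp to first order as $|u|\to1$. For $n=1$ he obtained a better bound, which is optimal where $|u|^2\ge2/3$ [9, Theorem 3.4].

To my knowledge, (1.1) is the best estimate previously known for $n,m\ge2$. It is, for instance, the one used in the recent classification of stable planar solutions by Liu and Zhao [7]. The gradient estimates in [6] concern a different question, namely singular limits in bounded domains.

### New results

For $n\ge2$, $0\le a<1$ and $b>0$, consider the equivariant local solution
$$U(x)=\Big(F(r)\frac xr,\;G(r)\Big)\in\mathbb R^{n+1},\qquad r=|x|.$$
Writing $S=F^2+G^2$, it is determined by
$$\begin{aligned}
F''+\tfrac{n-1}rF'-\tfrac{n-1}{r^2}F&=(S-1)F,& F(0)&=0,& F'(0)&=b,\\
G''+\tfrac{n-1}rG'&=(S-1)G,& G(0)&=a,& G'(0)&=0.
\end{aligned}\tag{1.2}$$
Given $a$, call $b$ *admissible* on $[0,t]$, or on $[0,\infty)$, if the solution exists there and satisfies
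$$S<1,\qquad \omega:=\frac{S'}r-\frac2{n+2}(1-S)^2>0 .$$

**Theorem 1.** *Let $n\ge2$. For each $a\in[0,1)$ exactly one number $b=b_n(a)$ is admissible on $[0,\infty)$. Put $\Phi_n(a^2)=n\,b_n(a)^2$ and $\Phi_n(1)=0$.*

*(i) For every $m$, every entire solution satisfies*
$$|\nabla u|^2\le\Phi_n(|u|^2)\quad\text{in }\mathbb R^n .$$

*(ii) Equality holds at a point $x_0$ with $|u(x_0)|=a<1$ if and only if*
$$u(x_0+x)=F(r)\frac{Ax}r+G(r)\nu .$$
*Here $(F,G)$ corresponds to $b_n(a)$, the map $A:\mathbb R^n\to\mathbb R^m$ is a linear isometry, and $\nu$ is a unit vector orthogonal to its range. If $a=0$, the last term is absent.*

*(iii) For $0\le s<1$,*
$$1-s-\frac{2}{n+2}(1-s)^2<\Phi_n(s)<1-s-\frac{s^2}n(1-s)^2 .$$

Thus (i) strictly improves (1.1) at every level $|u|<1$. When $m\ge n+1$ it cannot be improved at any level. Part (iii) also shows that Smyrnelis's bound is the limit of the optimal bounds as $n\to\infty$.

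For $k\ge2$, let $f_k$ be the profile $F$ with $n=k$, $a=0$ and $b=b_k(0)$. This is the profile of the degree-one vortex in $\mathbb R^k$. Let $f_1(r)=\tanh(r/\sqrt2)$.

**Theorem 2.** *Let $1\le k\le n$ and write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$. Every entire solution satisfies*
$$|\nabla_{x'}u|^2\le k\,f_k'(0)^2 .$$
*Equality holds at the origin if and only if $u=f_k(|x'|)Ax'/|x'|$ for a linear isometry $A:\mathbb R^k\to\mathbb R^m$. Consequently, for all $n,m\ge1$,*
$$\max_u\|\nabla u\|_\infty^2=k\,f_k'(0)^2,\qquad k=\min(n,m).$$

In particular, entire solutions are always $1/\sqrt2$-Lipschitz. Complex-valued solutions in any dimension satisfy $|\nabla u|^2\le2f_2'(0)^2\approx0.68$. This numerical value is not used below.

**Proposition 3.** *For $n=1$ and $m\ge2$, the optimal bound is $|u'|^2\le\Phi_1(|u|^2)$, where $\Phi_1(s)=\frac18(2-s)^2$ for $s\le\frac23$ and $\Phi_1(s)=s(1-s)$ for $s\ge\frac23$.*

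For $s<\frac23$ this lowers the bound of [9, Theorem 3.4] by $\frac38(s-\frac23)^2$.

When $2\le m\le n$, Theorem 2 gives the optimal constant, but I do not determine the optimal function of $|u|$.

### Method

The proofs in [3, 8, 9] use pointwise $P$-functions. We instead compare spherical means of $u$ with those of $U$. Pohozaev's identity gives a third-order equation for the difference of the means of $|u|^2$ and $|U|^2$. Testing it with a solution of the adjoint equation shows that a larger gradient at the origin would make this difference unbounded.

Division by a radial profile is a device of Mironescu [10]. Maps of the form $U$ are studied in balls in [5]. The case $k=1$ of Theorem 2 is in the spirit of the two-point estimates surveyed in [1]. The operator $\mathcal L$ below is the classical one annihilating products of solutions of a second-order equation [2].

**Notation.** In Sections 2–4, $n\ge2$, $N=n-1$, $\mu=(n-2)/2$ and $\tau=r^2$. We write $\Delta_k=\partial_r^2+\frac{k-1}r\partial_r$. A dot, or $\mathsf D$, denotes $r\partial_r$.

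## 2. The extremal solutions

With $\zeta=F/r$, system (1.2) reads $\Delta_{n+2}\zeta=(S-1)\zeta$, $\Delta_nG=(S-1)G$. Its solution is smooth and even in $r$, depends smoothly on $b$, and continues as long as $S$ is bounded. Put $c=2/(n+2)$.

**Lemma 4.** *If $S\le1$ and $S'\ge0$ on $[0,t]$, then on $(0,t]$*
$$F>0,\qquad F'^2+G'^2\le F^2/r^2, \tag{2.1}$$
$$\tfrac12\Delta_{n+2}\,\omega\le S\omega-cS'^2. \tag{2.2}$$

*Proof.* Let $R=F'^2+G'^2$, $B=(\zeta-F',-G')$ and $y=S'/r$. The equations give
$$\big(r^n(\zeta^2-R)\big)'=(n-2)r^{n-1}|B|^2+r^n(1-S)S'\ge0 .$$
Hence $R\le\zeta^2$. In particular $|F'|\le|F|/r$, so $F$ cannot vanish. This proves (2.1).

Differentiating $\frac12\Delta_nS=R+N\zeta^2-S(1-S)$ gives
$$\tfrac12\Delta_{n+2}\,y=(3S-2)y-2N|B|^2/r^2 .$$
The undifferentiated identity and $R\le\zeta^2$ give
$$B\cdot(F,G)=r\big(\zeta^2-\tfrac y2\big)\ge\tfrac rn\big(S(1-S)+\tfrac r2y'\big).$$
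Expanding $|B-\frac rn(1-S)(F,G)|^2\ge0$, we obtain
$$n^2|B|^2/r^2\ge S(1-S)^2+(1-S)ry'.$$
Since $2N\ge cn^2$, it follows that
$$\tfrac12\Delta_{n+2}\,y\le(3S-2)y-cS(1-S)^2-c(1-S)ry' .$$
Subtracting $c$ times the identity $\frac12\Delta_{n+2}(1-S)^2=S'^2-(1-S)\big((n+2)y+ry'\big)$ gives (2.2). ∎

**Lemma 5.** *For every $a\in[0,1)$, some $b$ is admissible on $[0,\infty)$. For any such $b$, the number $nb^2$ satisfies the bounds in Theorem 1(iii) with $s=a^2$.*

*Proof.* We have $\omega(0)=2(b^2-b_0^2)$, where $b_0>0$ is defined by $nb_0^2=1-s-c(1-s)^2$. So admissibility implies the lower bound.

*Existence.* Let $b>b_0$, and suppose that admissibility first fails at a finite radius $t$. We cannot have both $S(t)=1$ and $\omega(t)=0$. Indeed, then $S'(t)=0$ and $S''(t)=2(R+N\zeta^2)>0$, contradicting $S'>0$ on $(0,t)$. So exactly one of the following holds.

* (I) $S(t)=1$ and $\omega(t)>0$. Then $S'(t)>0$.
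* (II) $S(t)<1$ and $\omega(t)=0$. Then $\omega'(t)<0$. Otherwise $\omega'(t)=0$, and (2.2) gives $\omega''(t)<0$, contradicting $\omega>0$ on $[0,t)$.

Both crossings are transversal, so (I) and (II) define disjoint open subsets of $(b_0,\infty)$.

As $b\to\infty$, we have $S(\rho/b)\to a^2+\rho^2$ and $b^{-2}\omega(\rho/b)\to2$, uniformly for $\rho\in[0,2]$. So large $b$ are of type (I).

For $b=b_0$, Lemma 4 applies near $0$. Let $\phi$ be the regular solution of $\frac12\Delta_{n+2}\phi=S\phi$ with $\phi(0)=1$. By (2.2), $(r^{n+1}\phi^2(\omega/\phi)')'<0$, so $\omega<0$ for small $r>0$. Hence all $b$ slightly larger than $b_0$ are of type (II).

By connectedness, some $b>b_0$ is of neither type. It is admissible on $[0,\infty)$.

*Upper bound.* On any interval of admissibility, integrating $\omega>0$ gives
$$S\ge\frac{\tau}{\tau+n+2}. \tag{2.3}$$
Let $\Psi(s)=1-s-s^2(1-s)^2/n$ and $Z=|\nabla U|^2-\Psi(S)$. By (2.1) and (2.3), $Z\to0$ at infinity. We have
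$$\tfrac12\Delta|\nabla U|^2=|D^2U|^2+\tfrac12|\nabla S|^2-(1-S)|\nabla U|^2,\qquad |D^2U|^2\ge\tfrac1nS(1-S)^2 .$$
With $\gamma=1-\frac2n(1-S)(2S-1)>0$, this yields
$$\tfrac12\Delta Z\ge\gamma SZ+S(1-S)^2\Big[\gamma\big(1-\tfrac{S^2}n\big)-1+\tfrac1n\Big]+\tfrac12\big(1-\Psi''(S)\big)|\nabla S|^2 .$$
The square bracket is nonnegative. This is clear if $S\le\frac12$, and otherwise follows from $2(1-S)(2S-1)+S^2\le1$. The last term is positive for $r>0$, since $\Psi''\le1/n$. The strong maximum principle gives $Z<0$. At the origin this says $nb^2<\Psi(s)$. ∎

## 3. A test function

Define
$$P_0=\frac{\tau(2n+4-\tau)}{2(\tau+n+2)},\qquad g=\frac{\tau^2}{5(\tau+2)},\qquad r_0^2=\tfrac43(n+1),\qquad \xi=\frac r{r_0}-1 .$$
Let $j_*=\min(r/6,1/3)$ if $n=2$, and $j_*=1/6$ if $n\ge3$.

Suppose that $P$ and $M$ are smooth on $(0,t]$ and satisfy
$$P\le P_0-\mu^2,\qquad M>5g. \tag{3.1}$$
Let $\mathcal L=\mathsf D^3+4P\mathsf D+2\dot P$, and let $\beta$ solve
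$$\mathcal L\beta+2M\beta=0,\qquad \beta(t)=\dot\beta(t)=0,\quad\ddot\beta(t)=2. \tag{3.2}$$
As long as $\beta>0$ on $[r,t)$, put $j=-\dot\beta/(2\beta)$, $d=j-j_*$, and
$$e=\frac1{\beta^2}\int_r^tM\beta^2\frac{d\rho}\rho,\qquad X=\frac1\beta\int_r^t\beta(\rho)\Big(\frac r\rho\Big)^2\frac{d\rho}\rho,\qquad Y=\frac1\beta\int_r^t\beta(\rho)\Big(\frac\rho r\Big)^n\frac{d\rho}\rho .$$
Since $\mathsf D(\frac12\beta\ddot\beta-\frac14\dot\beta^2+P\beta^2)=\frac12\beta\mathcal L\beta=-M\beta^2$, the expression in parentheses equals $e\beta^2$. Therefore
$$\dot j=j^2+P-e,\quad \dot e=4je-M,\quad \dot X=(2j+2)X-1,\quad \dot Y=(2j-n)Y-1. \tag{3.3}$$

**Lemma 6.** *The following hold on $(0,t)$.*

*(a) $\beta>0$, $d>0$ and $ed>g$. In particular, $\beta$ is strictly decreasing.*

*(b) $N\xi Y<d$ wherever $r>r_0$.*

*(c) If $n=2$, then $(2+6j)X>1$.*

*Proof.* As $\ell=\log(t/r)\downarrow0$, we have $\beta\sim\ell^2$, $j\sim1/\ell$, $e\sim M(t)\ell/5$ and $X,Y\sim\ell/3$. So all the inequalities hold just below $t$. To prove each inequality $Z>0$, it suffices to show that the right derivative $\dot Z$ would be negative at the largest zero of $Z$.

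Put $\chi=\tau/(\tau+2)$. We will use
$$\frac{P_0}\chi=2n+3-\frac{\tau+n+2}2-\frac{3n(n+2)}{2(\tau+n+2)}\le c_n:=2n+3-\sqrt{3n(n+2)}. \tag{3.4}$$
Here $c_2<2.11$, $c_3<2.3$ and $c_{n+1}-c_n\le2-\sqrt3$.

**(a)** Let $Z=ed-g$. While $Z>0$ we have $j>0$, so $\beta$ increases as $r$ decreases and cannot vanish. At the largest zero of $Z$ we have $d>0$, and (3.3) gives
$$\dot Z=(5g-M)d+eP_*-e^2-(\dot g-6j_*g),\qquad P_*:=P+j_*^2-\dot j_* .$$
It therefore suffices to prove
$$P_*\le2\sqrt{\dot g-6j_*g}. \tag{3.5}$$
Note that $\dot g-2g=\frac45\chi^2$ and $g\ge\frac25\chi^2$.

If $n\ge3$, the right side of (3.5) is at least $\sqrt{24/5}\,\chi>2.19\chi$. On the other hand, $P_*\le(c_n-\mu^2+\frac1{36})\chi<2.08\chi$.

If $n=2$, the right side is at least $\sqrt{16/5}\,\chi>1.78\chi$. For $r<2$,
$$\dot j_*-j_*^2-\frac\chi3=\frac{r(2-r)(r^2-4r+6)}{36(\tau+2)}\ge0,$$
so $P_*\le(2.11-\frac13)\chi<1.78\chi$. For $r\ge2$, the identity in (3.4) gives $P_0\le\frac32\chi$. Also $j_*^2=\frac19\le\chi/6$, so $P_*\le\frac53\chi$. This proves (a).

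**(b)** For $r>r_0$, the function $j_*$ is constant and $g\ge8/15$. Let $Z=d-N\xi Y$. At a zero of $Z$, using $\dot\xi=1+\xi$,
$$-\dot Z=d^2+\big(\tfrac1\xi-N\big)d+e-j_*^2-P-N\xi .$$
We have $P_0\le(2n+4-\tau)/3$, the difference being $(2n+4-\tau)^2/(6(\tau+n+2))$. Substituting $\tau=\frac43(n+1)(1+\xi)^2$ and using (a), we get
$$-\dot Z\ge\Theta:=d^2+\big(\tfrac1\xi-N\big)d+\frac8{15d}+\frac{4(n+1)}9\xi^2+\frac{17-n}9\xi-\kappa_n,$$
where $\kappa_n=\frac{2n+8}9+j_*^2-\mu^2$. Thus $\kappa_2=\frac{13}9$, $\kappa_3=\frac43$, $\kappa_4=\frac{29}{36}$, and $\kappa_n\le-\frac29$ for $n\ge5$. We check that $\Theta>0$.

*Case $n\le4$.* Use $\frac d\xi+\frac{13}9\xi\ge\frac{12}5\sqrt d$ and $d^2+2\sqrt d\ge3d$. They give
$$\Theta+\kappa_n\ge(4-n)d+\tfrac25\sqrt d+\tfrac8{15d}.$$
For $n\le3$ this is at least $2\sqrt{8/15}>\frac{13}9$. For $n=4$ it is at least $3(8/375)^{1/3}>\frac{29}{36}$.

*Case $n\ge5$, $N\xi\le1$.* Here $\Theta\ge-\frac19+\frac29>0$.

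*Case $n\ge5$, $N\xi\ge1$.* Completing the square in $d$ gives
$$\Theta\ge Nh-\frac1{4\xi^2}+\frac89\xi^2+\frac{16}9\xi-\frac89,\qquad h=\frac1{2\xi}+\frac49\xi^2-\frac\xi9-\frac{13}{18}.$$
Since $\xi^2\ge2\xi-1$, we have $h\ge\frac1{2\xi}+\frac79\xi-\frac76>0$. Also $N\ge\max(4,1/\xi)\ge2+\frac1{2\xi}$. Using $\xi^2\ge\xi-\frac14$, we conclude that
$$\Theta\ge\frac{23}{36\xi}+\frac{16}9(\xi^2+\xi)-\frac{43}{18}\ge\frac{23}{36\xi}+\frac{32}9\xi-\frac{17}6>3-\frac{17}6>0.$$

**(c)** Let $Z=(2+6j)X-1$. At a zero of $Z$,
$$\dot Z=6X\big(P-3j^2-\tfrac43j-e\big).$$
By (a), $\frac43d+e\ge4\sqrt{g/3}$. Hence
$$3j^2+\tfrac43j+e\ge3j_*^2+\tfrac43j_*+4\chi\sqrt{(\tau+2)/15}.$$
For $r\ge2$ this exceeds $2.5\chi$. For $r\le2$, the inequalities $\tau\ge2\chi$ and $r\ge2\sqrt2\chi$ show that it is at least
$$\Big(\tfrac16+\tfrac{4\sqrt2}9+4\sqrt{2/15}\Big)\chi>2.25\chi.$$
Since $P<2.11\chi$, we get $\dot Z<0$. ∎

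## 4. Proof of Theorem 1

Let $u$ be an entire solution with $|u(0)|=a<1$, and let $b$ be admissible on $[0,t]$. Write $x=r\theta$, and let $\langle\cdot\rangle$ denote the mean over $\theta\in\mathbb S^{n-1}$. Define
$$\bar u=\langle u\rangle,\qquad v=u-\bar u,\qquad H=\langle|v|^2\rangle,\qquad J=F^2\big\langle|\partial_r(v/F)|^2\big\rangle,$$
$$q=\langle|u|^2\rangle-S,\qquad \varepsilon=\frac{|\nabla u(0)|^2}{nb^2}-1,\qquad \mathcal F=r^{n-2}F^2 .$$
The function $q$ is smooth and even, and (GL) gives
$$q=\varepsilon b^2r^2+O(r^4). \tag{4.1}$$
We apply Section 3 with
$$P=\tau\big(1-\tfrac32S-q\big)-\mu^2,\qquad M=\tau\big(NS+\tfrac32\dot S\big).$$

**Proposition 7.** *If $q\ge0$ on $[0,t]$, then (3.1) holds, and there is a function $\lambda\ge2N\beta X$ such that*
$$\tfrac12t^{n-2}q(t)\ge N\varepsilon\int_0^t(-\beta')\mathcal F\,dr+\int_0^t\lambda\,(J+qH)\,r^{n-1}dr. \tag{4.2}$$

*Proof.* The bound on $P$ follows from (2.3). Admissibility gives
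$$M/\tau>NS+\tfrac{3\tau}{n+2}(1-S)^2.$$
For $n\le4$ this is at least $S^2+\frac\tau2(1-S)^2\ge\frac\tau{\tau+2}$. For $n\ge4$, (2.3) gives $NS\ge\frac\tau{\tau+2}$. So (3.1) holds and Lemma 6 applies.

**Step 1: a third-order identity.** Let
$$\Sigma=\langle|u|^2\rangle,\qquad Q=\langle|u|^4\rangle,\qquad R=\langle|u_r|^2\rangle,\qquad T=r^{-2}\langle|\nabla_\theta u|^2\rangle.$$
Multiplying (GL) by $u$ and by $2ru_r$, and averaging, gives
$$\tfrac12\Delta_n\Sigma=R+T+Q-\Sigma,\qquad(\mathsf D+2N)R=(\mathsf D+2)T+\tfrac12\dot Q-\dot\Sigma .$$
Eliminating $R$ gives
$$(\mathsf D+2N)\Delta_n\Sigma+4(\mathsf D+N)\Sigma=4(\mathsf D+n)T+(3\mathsf D+4N)Q. \tag{4.3}$$
The same identity holds for $U$, with $(\Sigma,T,Q)$ replaced by $(S,NF^2/r^2,S^2)$.

Put $\sigma=|u|^2-\Sigma$, $V=\langle\sigma^2\rangle$, $\delta T=T-NF^2/r^2$ and $z=r^{n-2}q$. Then $Q-S^2=V+2Sq+q^2$, and
$$\begin{aligned}
r^n\big[(\mathsf D+2N)\Delta_nq+4(\mathsf D+N)q\big]&=\mathsf D^3z-4\mu^2\dot z+4\tau(\dot z+z),\\
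r^n(3\mathsf D+4N)(2Sq+q^2)&=\tau\big[(6S+4q)\dot z+\big(6\dot S+2\dot q+(2n+4)S+4q\big)z\big].
\end{aligned}$$
Subtracting the two versions of (4.3) therefore gives
$$\mathcal Lz-2Mz=4\mathsf D(r^n\delta T)+(3\mathsf D+n-4)(r^nV).$$

Multiply by $\beta$ and integrate against $dr/r$, using (3.2) and
$$\beta\mathcal Lz+z\mathcal L\beta=\mathsf D\big(\beta\ddot z-\dot\beta\dot z+\ddot\beta z+4P\beta z\big).$$
As $r\to0$, the coefficients of (3.2) tend to those of $\mathsf D^3-(n-2)^2\mathsf D$. Hence $\beta,\dot\beta,\ddot\beta=O(r^{2-n-\alpha})$ for every $\alpha>0$. Since $z,\dot z,\ddot z,r^n\delta T$ and $r^nV$ are $O(r^n)$, there are no boundary terms at $0$. We obtain
$$\tfrac12t^{n-2}q(t)=\int_0^t\Big[2j\,\delta T+\tfrac32\big(j+\tfrac{n-4}6\big)V\Big]\beta\,r^{n-1}dr. \tag{4.4}$$

**Step 2: the tangential energy.** Put
$$w=H/F^2,\qquad\Gamma=T-NH/r^2,\qquad E=\Gamma+\langle\sigma\,u\cdot v\rangle.$$
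Then $w(0)=1+\varepsilon$ and $\delta T=\Gamma+NF^2(w-1)/r^2$. We have $\langle v\cdot\Delta v\rangle=(\Sigma-1)H+\langle\sigma u\cdot v\rangle$. Together with the equation for $F$, this gives
$$\tfrac12r^{1-n}\big(r^{n-1}F^2w'\big)'=J+qH+E. \tag{4.5}$$
Each term on the right is $O(r^2)$ at the origin. Integrating twice,
$$\mathcal F(w-1)=\varepsilon\mathcal F+2\int_0^rK(r,\rho)\,(J+qH+E)(\rho)\,\rho^{n-1}d\rho,\qquad K(r,\rho)=\int_\rho^r\frac{\mathcal F(r)}{\mathcal F(l)}\frac{dl}l .$$
By (2.1), $-2\le\dot{\mathcal F}/\mathcal F\le n$. Thus
$$\tfrac12\big(1-(\rho/r)^2\big)\le K(r,\rho)\le\tfrac1n\big((r/\rho)^n-1\big).$$
Define $\lambda(\rho)=2N\int_\rho^t(-\beta'(r))K(r,\rho)\,dr$. Since $\beta'<0$, integration by parts gives
$$2N\beta X\le\lambda\le2N\beta Y. \tag{4.6}$$
In particular $\lambda=O(r^{-n})$, so we may use Fubini's theorem in (4.4). It shows that the left side of (4.2) minus the right side equals $\int_0^t\mathcal B\,r^{n-1}dr$, where
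$$\mathcal B=\lambda E+\beta\Big[2j\Gamma+\tfrac32\big(j+\tfrac{n-4}6\big)V\Big].$$

**Step 3: $\mathcal B\ge0$.** Let subscripts $\pm$ denote the even and odd parts under $\theta\mapsto-\theta$. Put $V_\pm=\langle\sigma_\pm^2\rangle$ and $\eta=\langle|v_+|^2\rangle^{1/2}$.

The function $v$ has mean zero, and $v_+$ contains only spherical harmonics of degree at least two. The first two positive eigenvalues of the sphere are $N$ and $2n$. Hence
$$\Gamma\ge\frac{n+1}{r^2}\eta^2=\frac{3\eta^2}{4(1+\xi)^2}. \tag{4.7}$$
Next, $\langle\sigma u\cdot v\rangle=V-\langle\sigma\,\bar u\cdot v\rangle$ and $\sigma_-=2(\bar u+v_+)\cdot v_-$. Therefore
$$\langle\sigma u\cdot v\rangle=\tfrac12V_-+V_++\big\langle(\sigma_-v_--\sigma_+\bar u)\cdot v_+\big\rangle .$$
Since $|v_-|=|u_-|\le1$ and $|\bar u|\le1$, we get
$$E\ge\Gamma+\tfrac12V_-+V_+-\big(\sqrt{V_-}+\sqrt{V_+}\big)\eta. \tag{4.8}$$

*Suppose $r\le r_0$.* Use (4.7), (4.8), Young's inequality, and $(\sqrt{V_-}+\sqrt{V_+})^2\le3(\frac12V_-+V_+)$. They give
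$$E\ge\tfrac12(1-r^2/r_0^2)V.$$
If $n\ge3$, then $j>\frac16$, so all terms of $\mathcal B$ are nonnegative. If $n=2$, then $r_0=2$ and $j>r/6$. By (4.6) and Lemma 6(c),
$$\frac{\mathcal B}\beta\ge\Big[\frac{1-r^2/4}{2(1+3j)}-\frac{1-3j}2\Big]V=\frac{9j^2-r^2/4}{2(1+3j)}\,V\ge0 .$$

*Suppose $r>r_0$.* Then $j_*\ge\frac{4-n}6$. By (4.6) and Lemma 6(b), $2\beta d\ge\lambda\xi$. Hence $\mathcal B\ge\lambda(E+\xi\Gamma+\frac34\xi V)$. Insert (4.7) and (4.8), and minimize over $\sqrt{V_\pm}$:
$$\mathcal B\ge\lambda\eta^2\Big[\frac3{4(1+\xi)}-\frac1{2+3\xi}-\frac1{4+3\xi}\Big]\ge0 .$$
The last inequality is equivalent to $(2+3\xi)(4+3\xi)\ge8(1+\xi)^2$, which holds for $\xi\ge0$. ∎

### Conclusion of the proof

A point where $|u|=1$ is a maximum point of $|u|^2$, so there $|\nabla u|^2=\frac12\Delta|u|^2\le0$. By translation, it remains to consider the origin, with $|u(0)|=a<1$.

Let $b_*$ be any number admissible on $[0,\infty)$, and assume that
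$$|\nabla u(0)|^2\ge nb_*^2 .$$
We show that equality holds and that $u$ has the form stated in (ii).

Fix $t_1>0$. Every $b<b_*$ close to $b_*$ is admissible on $[0,t_1]$ and has $\varepsilon>0$. By (4.1), the corresponding $q$ is positive for small $r>0$. By (4.2), it cannot have a first zero in $(0,t_1]$. Let $b\uparrow b_*$ and then $t_1\to\infty$. We find that $q\ge0$ on $[0,\infty)$ when $b=b_*$.

Now take $b=b_*$. Then (4.2) holds for every $t$, with $\varepsilon\ge0$ and $q\le1$. Indicating the dependence on $t$, we have
$$\int_0^tt^{2-n}\lambda_t\,(J+qH)\,r^{n-1}dr\le\tfrac12. \tag{4.9}$$
Choose $r_1$ such that $P_0\le-n^2$ for $r\ge r_1$. By (3.3), $W=\sqrt{\beta_t}$ satisfies $\ddot W=(e-P)W\ge n^2W$ on $[r_1,t)$. Also $W(t)=0$ and $\dot W(t^-)=-1$. Hence
$$W(r)\ge\tfrac1n\sinh\big(n\log(t/r)\big)\qquad(r_1\le r\le t).$$
Since $\beta_t$ is decreasing, $t^{2-n}\beta_t(r)\to\infty$ as $t\to\infty$, for every fixed $r$. By (4.6), $\lambda_t(r)\ge\frac34N\beta_t(2r)$ when $2r<t$. Fatou's lemma and (4.9) now force
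$$J\equiv0,\qquad qH\equiv0.$$

The first identity gives $v=F(r)A\theta$ with $A=Du(0)/b_*\ne0$. Thus $H>0$ for $r>0$, so $q\equiv0$. By (4.1), $\varepsilon=0$. This proves that $|\nabla u(0)|^2\le nb_*^2$ for every entire solution with $|u(0)|=a$.

In the equality case $w$ is constant, so (4.5) gives $E=0$. Since $\eta=0$, (4.8) gives $V=0$. Therefore $|u|^2=S$ and $\Delta_n\bar u=(S-1)\bar u$. If $a>0$, it follows that $\bar u=G\nu$ with $\nu=u(0)/a$. If $a=0$, then $\bar u=0$. The identity $|FA\theta+\bar u|^2=F^2+G^2$ shows that $A$ is an isometry and, if $a>0$, that $\nu$ is orthogonal to its range. Conversely, every map of this form is an entire solution giving equality.

Finally, if two numbers are admissible on $[0,\infty)$, apply the bound given by each to the solution $U$ given by the other. The two numbers are then equal. This proves the uniqueness of $b_n(a)$ and parts (i) and (ii). Existence and part (iii) are Lemma 5. ∎

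## 5. Proof of Theorem 2

Let $f=f_k$ and $r=|x'|$. Let $\langle\cdot\rangle$ be the mean over $|x'|=r$ with $x''$ fixed. Put $u_\pm=\frac12\big(u(x',x'')\pm u(-x',x'')\big)$. Then
$$\Delta u_-=(|u_+|^2+|u_-|^2-1)u_-+2(u_+\cdot u_-)u_+ .$$
Let $H=\langle|u_-|^2\rangle$ and $w=H/f^2$. Since $u_-$ is odd, $\langle|\nabla_\theta u_-|^2\rangle\ge(k-1)H$; for $k=1$ both sides vanish. The computation leading to (4.5) now gives
$$\begin{aligned}
&\tfrac12\Big[w_{rr}+\Big(\frac{k-1}r+\frac{2f'}f\Big)w_r+\Delta_{x''}w\Big]-f^2w(w-1)\\
&\qquad\ge\big\langle|\nabla_{r,x''}(u_-/f)|^2\big\rangle+f^{-2}\big\langle|u_+|^2|u_-|^2+(|u_-|^2-H)^2\big\rangle\ge0 .
\end{aligned}\tag{5.1}$$
Regard $w$ as a smooth function on $\mathbb R^{k+2}\times\mathbb R^{n-k}$, radial in the first factor. The operator in square brackets is then $\Delta+2\nabla\log(f/r)\cdot\nabla$, which has smooth coefficients.

The function $w$ is bounded because $|u_-|\le\min(1,Cr)$. Moreover $w\le f^{-2}$, and $f\to1$ as $r\to\infty$.

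Suppose that $\sup w>1$. Then $r$ stays bounded along a maximizing sequence. After translating in $x''$ and passing to a limit of entire solutions, we may assume that the supremum is attained. By the strong maximum principle, $w$ is constant near a maximum point. This contradicts (5.1). Hence $w\le1$, and in particular
$$w(0,0)=\frac{|\nabla_{x'}u(0)|^2}{kf'(0)^2}\le1 .$$
By translation, the estimate holds everywhere.

If $w(0,0)=1$, the strong maximum principle applied to $w-1$ gives $w\equiv1$. All terms on the right of (5.1) then vanish. They give, in turn, $u_-=f(r)A\theta$ with a constant matrix $A$, then $|A\theta|=1$, and then $u_+=0$. The converse is immediate.

For the last assertion, let $k=\min(n,m)$. At any point $Du$ has rank at most $k$, so after a rotation $|\nabla u|=|\nabla_{x'}u|$ at that point. The solution $f_k(|x'|)x'/|x'|$ attains the bound. ∎

## 6. Proof of Proposition 3

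Let $s=|u|^2$. The quantities $C=|u'|^2-\frac12(1-s)^2$ and $I=|u\wedge u'|^2$ are constant. With $\Pi(s)=s\big(C+\frac12(1-s)^2\big)$,
$$\tfrac14s'^2=\Pi(s)-I,\qquad\tfrac12s''=\Pi'(s).$$
Let $L=\sup s$. There is a sequence of points along which $s\to L$ and $s'\to0$. So $\Pi(L)=I\le\Pi(s)$ everywhere. Consequently
$$|u'|^2-\tfrac12L(2-s-L)=\frac{\Pi(L)-\Pi(s)}{L-s}\le0.$$
At a point where $s=L$, the quotient is read as $\Pi'(L)=s''/2\le0$. Maximizing $\frac12L(2-s-L)$ over $L\ge s$ gives $\Phi_1(s)$.

At a level $s_0\ge\frac23$, the solution $\sqrt{s_0}\,e^{i\sqrt{1-s_0}\,x}$ attains the bound. For $s_0<\frac23$, take initial data with $u(0)\perp u'(0)$, $|u(0)|^2=s_0$ and $|u'(0)|^2=\Phi_1(s_0)$. Then
$$s'^2=2(s-s_0)\big(s-1+\tfrac{s_0}2\big)^2.$$
Thus $s$ never reaches the equilibrium $1-s_0/2$. The solution is therefore entire, and it attains the bound at $0$. ∎
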